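\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}

\title[A universal denominator for finite real MZVs]
{Finite real multiple zeta values generate all multiple zeta values
over $\Z$ with the single denominator $\pi^2/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every multiple zeta value, multiplied by $\pi^2/2$, is a
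linear combination with integer coefficients of the finite real multiple
zeta values of Kaneko and Zagier. For motivic multiple zeta values we
show that the multipliers with this property span exactly the ideal
generated by $\zeta(2)$.
\end{abstract}
\maketitle

\section{Introduction}
To every index $\bk=(k_1,\ldots,k_n)$, Kaneko and Zagier \cite{KZ}
attached a real number $\zeta^\cF(\bk)$, known as a finite real, or
symmetric, multiple zeta value. Yasuda \cite[Theorem 6.1]{Y} proved that
these numbers span the $\Q$-vector space of multiple zeta values in each
weight. Equivalently, if $L_k$ and $L^\cF_k$ are the subgroups of $\R$
generated by the multiple zeta values and by the finite real multiple zeta
values of weight $k$, then $L^\cF_k$ has finite index in $L_k$.

Two further proofs have appeared recently. Seki \cite{S} found an explicit
spanning family, of the conjectural cardinality, made of symmetric values
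multiplied by powers of $\zeta(2)$. Kina \cite{Ki} gave an algorithm which
writes a multiple zeta value of weight $k$ in terms of symmetric values and
products, with coefficients in $\frac1k\Z$. Iterating it gives
$k!\,L_k\subset L_k^\cF$. Some denominator is needed, since
$L_3=\Z\zeta(3)$ and $L_3^\cF=3\Z\zeta(3)$.

Our purpose is to replace these growing denominators by one which does not
depend on the weight. The main result, Theorem \ref{thm:main}, contains the
inclusion
\begin{equation}\label{eq:intro}
\frac{\pi^2}{2}\,L_k\subset L^\cF_{k+2}\qquad\text{for all }k\ge0,
\end{equation}
and the analogous inclusion for each $\pi^{2j}/(2j)!$ with $j\ge 1$. Thus
Yasuda's theorem holds over $\Z$ once $\pi^2/2$ is inverted. The theorem
also describes what is missing before this inversion: the ring of multiple
zeta values is obtained from that of finite real ones by adjoining the
divided powers $\zeta(p)^m/m!$ for the odd primes $p$. The two statements
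together give integer denominators which are exponentially smaller than
the odd part of $k!$ (Corollary \ref{cor:den}).

In Theorem \ref{thm:mot} we show that these results are sharp for motivic
multiple zeta values. A motivic value has a nonzero multiple which can
play the role of $\pi^2/2$ in \eqref{eq:intro} if and only if it is
divisible by $\zeta(2)$. In particular no nonzero integer can play this
role, and the ideal which is factored out in the Kaneko--Zagier conjecture
is determined by the position of $L^\cF$ in $L$. In weight $2$ the possible
multipliers are exactly the integer multiples of $\pi^2/2$. We prove these
converse statements only motivically, and we do not determine the least
integer denominator in a given weight.

There are two ingredients, stated together in Proposition \ref{prop:main}.
The first is an explicit formula for $\pi^2\zeta(\bk)$ when no entry of
$\bk$ is $1$. It measures the failure, for $\zeta^\cF$, of a linear shuffle
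relation which Kaneko and Zagier proved for the shuffle regularized
variant. The second is a description of $L_k/L_k^\cF$ modulo products. For
this we follow Kina \cite[\S2]{Ki} in using duality to obtain two cyclic
symmetries, and we finish with an argument on formal groups in the style
of Lazard \cite{L}.

\section{Notation}

\subsection{Indices and words}
An index is a finite, possibly empty, sequence $\bk=(k_1,\ldots,k_n)$ of
positive integers. Its weight is $|\bk|=k_1+\cdots+k_n$ and its depth is
$n$. It is admissible if it is empty or $k_n\ge2$. We write $\{a\}^m$ for
$m$ repetitions of $a$.

To $\bk$ we attach the word
$$
w(\bk)=yx^{k_1-1}\cdots yx^{k_n-1}
$$
in two non-commuting letters $x$, $y$. The length of a word $w$ is denoted
by $|w|$, its reversal by $\overline w$, and the shuffle product by $\sha$.

\subsection{Multiple zeta values}
For an admissible index put
$\zeta(\bk)=\sum_{0<m_1<\cdots<m_n}m_1^{-k_1}\cdots m_n^{-k_n}$, with
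$\zeta(\emptyset)=1$. Let $Z$ be the homomorphism for the shuffle product
such that $Z(x)=Z(y)=0$ and $Z(w(\bk))=\zeta(\bk)$ for admissible $\bk$.
For any index, $\zeta^*(\bk)$ denotes the constant term of the harmonic
(stuffle) regularization of \cite{IKZ}. The finite real multiple zeta
values are given by
\begin{equation}\label{eq:def}
\zeta^\cF(\bk)=\sum_{i=0}^n(-1)^{k_{i+1}+\cdots+k_n}
\zeta^*(k_1,\ldots,k_i)\,\zeta^*(k_n,\ldots,k_{i+1}).
\end{equation}
They satisfy the stuffle product formula \cite{KZ}, \cite[\S2.3]{Y}, and
reversing $\bk$ multiplies $\zeta^\cF(\bk)$ by $(-1)^{|\bk|}$.

\subsection{The rings $L$ and $L^\cF$}
With $L_k$ and $L_k^\cF$ as in the introduction, we form the graded rings
$L=\bigoplus_{k\ge0}L_k$ and $L^\cF=\bigoplus_{k\ge0}L_k^\cF$. These are
external direct sums, and all relations used below are homogeneous. We will
see in Lemma \ref{lem:Psi} that $L^\cF\subset L$. Put
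$$
L_{k,+}=\sum_{0<j<k}L_j\cdot L_{k-j},\qquad
C_k=L_k/(L_k^\cF+L_{k,+}).
$$
A subscript $(p)$ means localization at the prime $p$, and $v_p$ is the
$p$-adic valuation.

For $a\ge2$ and $m\ge0$ we put $\zeta(a)^{[m]}=\zeta(a)^m/m!$. The
symmetric group of degree $m$ acts freely on the shuffles of $m$ copies of
the word $yx^{a-1}$. Therefore
\begin{equation}\label{eq:dp}
\zeta(a)^{[m]}\ \text{ is a sum of }\ \frac{(am)!}{(a!)^m\,m!}\
\text{ multiple zeta values of depth }m,
\end{equation}
and in particular it belongs to $L_{am}$.

\section{A key proposition}

\begin{prop}\label{prop:main}
\begin{enumerate}
\item Let $\bk=(k_1,\ldots,k_n)$ be an index, possibly empty, with all
entries at least $2$. Then
\begin{equation}\label{eq:key}
\begin{split}
-\frac{\pi^2}{2}\,\zeta(\bk)={}&\zeta^\cF(1,\bk,1)+2\,\zeta^\cF(\bk,1,1)\\
&+\sum_{i=1}^n\ \sum_{\substack{a,b\ge1\\ a+b=k_i+1}}
\zeta^\cF(k_1,\ldots,k_{i-1},a,b,k_{i+1},\ldots,k_n,1).
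\end{split}
\end{equation}
More generally, for every $j\ge1$,
\begin{equation}\label{eq:keyj}
\sum_{i=1}^j(-1)^i\frac{\pi^{2i}}{(2i)!}\,Z\bigl(w(\bk)y^{2j-2i}\bigr)
\in L^\cF_{|\bk|+2j}.
\end{equation}
\item Let $k\ge1$. If $k=p^a$ with $p$ an odd prime and $a\ge1$, then $C_k$
is cyclic and is killed by $p$, and each of $\zeta(\{p\}^{k/p})$ and
$\zeta(p)^{[k/p]}$ generates it. For all other $k$ we have $C_k=0$.
\end{enumerate}
\end{prop}

\begin{rmk}
Every index on the right of \eqref{eq:key} has depth $n+2$. Hirose,
Maesaka, Seki and Watanabe \cite{HMSW} proved that each multiple zeta value
is a $\Z$-linear combination of those without an entry $1$. Their theorem
and \eqref{eq:key} give one proof of \eqref{eq:intro}. We will use part (2)
instead, which yields more and applies without change to motivic values.
\end{rmk}

\section{Preliminaries for a proof of Proposition \ref{prop:main}}

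\subsection{Standard relations}
Let $\Phi=\sum_wZ(w)\,w$, the sum being over all words. Since $Z$ respects
the shuffle product,
\begin{equation}\label{eq:inv}
\Phi^{-1}=\sum_w(-1)^{|w|}Z(\overline w)\,w .
\end{equation}
We need the following facts.
\begin{enumerate}
\item[(R1)] We have $Z(w)\in L_{|w|}$ for every word $w$. This follows from
$Z(x^a)=Z(y^a)=0$ for $a\ge1$ and the regularization formulas
$$
Z(x^ayu)=(-1)^aZ\bigl(y(x^a\sha u)\bigr),\qquad
Z(uxy^a)=(-1)^aZ\bigl((u\sha y^a)x\bigr).
$$
\item[(R2)] Duality: $Z(w)$ is unchanged if we reverse $w$ and exchange $x$
with $y$. This is classical for admissible words, and it extends to all
words because $Z(x)=Z(y)=0$.
\item[(R3)] By \cite[Theorem 1]{IKZ},
$$
\sum_{\bk}\zeta^*(\bk)\,w(\bk)=\Phi_1\,G(y),\qquad
G(y)=\exp\Bigl(\sum_{i\ge2}\frac{(-1)^{i-1}}{i}\zeta(i)y^i\Bigr),
$$
where $\Phi_1$ is obtained from $\Phi$ by deleting the words which begin
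with $x$.
\item[(R4)] By \cite[Theorem 2]{IKZ}, if $\bl$ is admissible and $\bk$ is
arbitrary, then $Z(w(\bk))\zeta(\bl)$ is the sum of $Z(w(\bk'))$ over the
stuffles $\bk'$ of $\bk$ and $\bl$.
\item[(R5)] By Euler's evaluation of $\zeta(2i)$,
$$
G(y)\,y\,G(-y)=\frac{\sin\pi y}{\pi}
=\sum_{i\ge0}(-1)^i\zeta(\{2\}^i)\,y^{2i+1}.
$$
\end{enumerate}

\subsection{A generating series}
Put
$$
\Psi=\Phi\,\frac{\sin\pi y}{\pi}\,\Phi^{-1},
$$
and let $\Psi(v)$ be the coefficient of the word $v$ in $\Psi$. We extend
this notation linearly in $v$. The next lemma is a form of a known
description of symmetric values; see \cite{KZ} and \cite{H}.

\begin{lem}\label{lem:Psi}
For every index $\bk$ we have $\zeta^\cF(\bk)=\Psi(w(\bk)y)$. Hence
$L_k^\cF$ is generated by the $\Psi(v)$, where $v$ has length $k+1$ and
begins and ends with $y$. In particular $L^\cF_k\subset L_k$.
\end{lem}

\begin{proof}
Let $S$ be the anti-automorphism $w\mapsto(-1)^{|w|}\overline w$, so that
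$\Phi^{-1}=S(\Phi)$. By \eqref{eq:def}, (R3) and (R5),
$$
\sum_\bk\zeta^\cF(\bk)\,w(\bk)y=\Phi_1G(y)\cdot y\cdot S(\Phi_1G(y))
=\Phi_1\,\frac{\sin\pi y}{\pi}\,S(\Phi_1).
$$
The last series is the part of $\Psi$ supported on the words which begin
and end with $y$. The final assertion follows from (R1) and (R5).
\end{proof}

\begin{exam}\label{ex:low}
Put $P=\zeta(2)\zeta(3)$ and $A=\frac52\zeta(5)-P$. The classical
evaluations in weight $5$ give
\begin{gather*}
\zeta^\cF(1,4)=2A,\quad \zeta^\cF(2,3)=-4A,\quad
\zeta^\cF(1,1,3)=A,\quad \zeta^\cF(1,2,2)=3P-3A,\\
\zeta^\cF(1,1,1,2)=2A,\quad \zeta^\cF(1,1,2,1)=-4A-3P.
\end{gather*}
Any other index of weight $5$ is either the reversal of one of these or a
palindrome, and palindromes of odd weight give $0$. Thus
\begin{equation}\label{eq:wt5}
L_5^\cF=\Z A+3\Z P.
\end{equation}
For $\bk=(3)$, formula \eqref{eq:key} reads $-3P=-2A-(3P-3A)-A$.

In weight $6$, formula \eqref{eq:def} and the stuffle product give
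$$
\zeta^\cF(1,1,4)=2\zeta(1,1,4)+\zeta(2,4)+\zeta(1,5)+\zeta(6)
-\zeta(2)\zeta(4).
$$
Here $\zeta(1,1,4)=\frac{23}{16}\zeta(6)-\zeta(3)^2$,
$\zeta(2,4)=\zeta(3)^2-\frac43\zeta(6)$ and
$\zeta(1,5)=\frac34\zeta(6)-\frac12\zeta(3)^2$. Therefore
\begin{equation}\label{eq:wt6}
\zeta^\cF(1,1,4)=\frac{37}{24}\zeta(6)-\frac32\zeta(3)^2 .
\end{equation}
\end{exam}

\section{A proof of Proposition \ref{prop:main}}
Part (1) is proved in Step 1, and part (2) in the remaining steps.

\subsection{Step 1}
Let $\partial$ be the derivation of the ring of non-commutative power series
with $\partial x=0$ and $\partial y=1$. The coefficient of $w$ in
$\partial\Phi$ is $Z(w\sha y)=Z(w)Z(y)=0$. Hence $\partial\Phi=0$ and
$\partial(\Phi^{-1})=0$, so that
\begin{equation}\label{eq:cos}
\partial\Psi=\Phi\,\cos(\pi y)\,\Phi^{-1}
=1+\sum_{i\ge1}(-1)^i\frac{\pi^{2i}}{(2i)!}\,\Phi\,y^{2i}\,\Phi^{-1}.
\end{equation}
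We compare the coefficients of $v=w(\bk)y^{2j}$.

On the left we obtain $\Psi(v\sha y)$. Every word in $v\sha y$ begins and
ends with $y$, so this number lies in $L^\cF_{|\bk|+2j}$ by Lemma
\ref{lem:Psi}.

On the right we must sum over the factorizations $v=u\,y^{2i}u'$. All
entries of $\bk$ are at least $2$, so each $y$ in $w(\bk)$ is followed by
$x$. Thus the factor $y^{2i}$ lies in the final block $y^{2j}$, and $u'$ is
a power of $y$. By \eqref{eq:inv}, the coefficient of $u'$ in $\Phi^{-1}$
is zero unless $u'$ is empty. So the coefficient of $v$ on the right is the
sum in \eqref{eq:keyj}, which proves \eqref{eq:keyj}.

For $j=1$ we list the terms of $\Psi(v\sha y)$. Inserting $y$ in front of
$v$ gives $\zeta^\cF(1,\bk,1)$. Inserting it after one of the $k_i$ letters
of the block $yx^{k_i-1}$ gives the $i$-th inner sum in \eqref{eq:key}.
Inserting it after either of the last two letters gives
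$\zeta^\cF(\bk,1,1)$. This proves \eqref{eq:key}.

\subsection{Step 2}
Since $L_1=0$, we may assume $k\ge2$. For a word $w$ of length $k$, let
$\varphi(w)$ be the class of $Z(w)$ in $C_k$. These classes generate $C_k$,
and by (R1)
\begin{equation}\label{eq:prim}
\varphi(u\sha v)=0\qquad\text{if }u,v\text{ are non-empty and }|u|+|v|=k.
\end{equation}
The equality $\Phi\Phi^{-1}=1$ shows that the coefficient of $w$ in
$\Phi^{-1}$ has class $-\varphi(w)$.

Let $m\ne y^{k-1}$ be a word of length $k-1$. Expand $\Psi(ymy)$ by means
of (R5). The terms other than the coefficient of $ym$ in $\Phi$ and the
coefficient of $my$ in $\Phi^{-1}$ belong to $L_{k,+}$. As
$\Psi(ymy)\in L_k^\cF$, we obtain
$$
\varphi(ym)=\varphi(my).
$$
This is trivially true for $m=y^{k-1}$ as well. By (R2) it follows that
$\varphi(xm)=\varphi(mx)$ for all $m$. So $\varphi$ is invariant under
cyclic rotation of words.

\subsection{Step 3}
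Let $b$ be a letter and let $m=m_1\cdots m_{k-1}$ be a word. By
\eqref{eq:prim} and Step 2,
$$
0=\varphi(b\sha m)=\varphi(bm)+\sum_{i=1}^{k-1}
\varphi(b\,m_{i+1}\cdots m_{k-1}m_1\cdots m_i).
$$
The last sum runs over all rotations of $m$, so it does not change when $m$
is rotated. Hence $\varphi$ is also invariant under rotation of the last
$k-1$ letters. The two rotations generate the symmetric group of degree
$k$. Therefore $\varphi(w)$ depends only on the number $n$ of letters $y$
in $w$. Call this class $c_n$. We have $c_0=c_k=0$.

Now \eqref{eq:prim} says that $\binom kjc_n=0$ for all $n$ and all $j$ with
$0<j<k$. The greatest common divisor of these binomial coefficients is $p$
if $k$ is a power of a prime $p$, and is $1$ otherwise. Thus $C_k=0$ unless
$k=p^a$, and in that case $pC_k=0$.

\subsection{Step 4}
Suppose that $k=p^a$, where for the moment $p=2$ is allowed, and put
$q=k/p$. We show that $c_q$ generates $C_k$. Consider the polynomial
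$f(T)=\sum_{n=1}^{k-1}c_nT^n$ with coefficients in $C_k$.

Let $s,t\ge1$ with $s+t<k$. We apply (R4) to $(\{1\}^s)$ and the admissible
index $(\{1\}^{t-1},k-s-t+1)$. The number of their stuffles of depth $n$ is
the coefficient of $X^sY^t$ in $(X+Y+XY)^n$. So the coefficient of $X^sY^t$
in $f(X+Y+XY)$ is zero. In other words,
\begin{equation}\label{eq:add}
f\bigl((1+X)(1+Y)-1\bigr)\equiv f(X)+f(Y)
\end{equation}
modulo terms of total degree at least $k$. Iterating \eqref{eq:add} and
using $pC_k=0$, we find
$$
f(T^p)=f\bigl((1+T)^p-1\bigr)\equiv p\,f(T)=0\pmod{T^k}.
$$
Hence $c_n=0$ for $n<q$.

If $q<n<k$, then $n$ is not a power of $p$, so there is an $s$ with $0<s<n$
and $p\nmid\binom ns$. The coefficient of $X^sY^{n-s}$ in \eqref{eq:add}
expresses $\binom nsc_n$ in terms of $c_1,\ldots,c_{n-1}$. By induction,
every $c_n$ is a multiple of $c_q$.

\subsection{Step 5}
The value $\zeta(\{p\}^q)$ has depth $q$, so its class is the generator
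$c_q$. If $p=2$, then Lemma \ref{lem:Psi} gives
$\zeta^\cF(\{1\}^k)=\Psi(y^{k+1})=(-1)^q\zeta(\{2\}^q)$, and so $C_k=0$.

If $p$ is odd, then by \eqref{eq:dp} the class of $\zeta(p)^{[q]}$ is
$Nc_q$ with $N=(pq)!/((p!)^qq!)$. Since $v_p((pq)!)=q+v_p(q!)$, the integer
$N$ is prime to $p$, so this class is also a generator. This finishes the
proof of Proposition \ref{prop:main}. \qed

\section{The main result}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For all $k\ge0$ and $j\ge1$ we have
$$
\frac{\pi^{2j}}{(2j)!}\,L_k\subset L^\cF_{k+2j}.
$$
In particular, for every multiple zeta value $\zeta(\bk)$, the number
$\frac{\pi^2}{2}\zeta(\bk)$ is a $\Z$-linear combination of finite real
multiple zeta values of weight $|\bk|+2$.
\item The group $L_k$ is generated by the products of weight $k$ of the form
$$
\zeta^\cF(\bk)\prod_{p\text{ odd prime}}\zeta(p)^{[m_p]}.
$$
\end{enumerate}
\end{thm}

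\begin{proof}
Let $R$ be a graded subring of $L$ which contains $L^\cF$ and maps onto
$C_k$ for every $k\ge1$. Then $R=L$ by induction on the weight: if $R$
contains $L_i$ for all $i<k$, then it contains $L_{k,+}$, and hence $L_k$.

The products in (2) span a subring, because
$\zeta(p)^{[m]}\zeta(p)^{[m']}=\binom{m+m'}{m}\zeta(p)^{[m+m']}$. By
Proposition \ref{prop:main} (2) and the observation above, this subring is
$L$. This proves (2).

Let $L'$ be the $\Z$-span of the $\zeta(\bk)$ with all entries of $\bk$ at
least $2$. By the stuffle product $L'$ is a subring, and it contains every
$\zeta(\{p\}^m)$. The same observation shows that
\begin{equation}\label{eq:LL}
L=L^\cF\cdot L'.
\end{equation}
We prove (1) by induction on $j$. Let $\bk$ have all entries at least $2$.
By (R1) and the induction hypothesis, the terms with $i<j$ in
\eqref{eq:keyj} lie in $L^\cF$. Hence so does the term with $i=j$, which is
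$\pm\frac{\pi^{2j}}{(2j)!}\zeta(\bk)$. Thus
$\frac{\pi^{2j}}{(2j)!}L'\subset L^\cF$. As $L^\cF$ is a ring, (1) follows
from \eqref{eq:LL}.
\end{proof}

\subsection{Integer denominators}
We now return to denominators in $\Z$. The following corollary contains
Yasuda's theorem. Note that $v_3(k!)=k/2+O(\log k)$, so the odd part of
$k!$ exceeds $N_k$ by a factor $3^{k/6+O(\log k)}$.

\begin{cor}\label{cor:den}
We have $N_kL_k\subset L_k^\cF$, where
$$
N_k=3^{\min(v_3(k!),\,\lfloor k/3\rfloor+6)}\prod_{p\ge5}p^{v_p(k!)}.
$$
\end{cor}

\begin{proof}
It suffices to work locally at each prime $p$. The group $(C_k)_{(p)}$ is
zero unless $p$ is odd and $k$ is a power of $p$. Hence the induction in the
proof of Theorem \ref{thm:main} gives $L_{(2)}=L^\cF_{(2)}$ and, for odd
$p$,
$$
L_{(p)}=\sum_{m\ge0}L^\cF_{(p)}\,\zeta(p)^{[m]} .
$$
So we only have to bound the denominator of $\zeta(p)^{[m]}$ for
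$1\le m\le k/p$.

The rings $L_{(p)}$ and $L^\cF_{(p)}$ agree in weights less than $p$.
Together with $pC_p=0$ this gives $p\zeta(p)\in L^\cF_{(p)}$. Therefore
$p^mm!\,\zeta(p)^{[m]}\in L^\cF_{(p)}$, and
$v_p(p^mm!)=v_p((pm)!)\le v_p(k!)$.

Now let $p=3$. By \eqref{eq:wt6},
$$
3\zeta(3)^2=\eta-2\zeta^\cF(1,1,4),\qquad \eta=\tfrac{37}{12}\zeta(6).
$$
Since $\zeta^\cF(6)=2\zeta(6)$, we have $3\eta\in L^\cF_{(3)}$. Up to units
of $\Z_{(3)}$, the number $\eta$ equals $\pi^6/3^4$, and $\zeta(2)^{[20]}$
equals $\pi^{40}/3^{28}$. So $\eta^7\in\pi^2L_{(3)}$. As $\eta\in L_{(3)}$,
Theorem \ref{thm:main} (1) gives $\eta^i\in L^\cF_{(3)}$ for all $i\ge7$.
Thus $3^6\eta^i\in L^\cF_{(3)}$ for all $i\ge0$, and by the binomial theorem
$$
3^6\,\bigl(3\zeta(3)^2\bigr)^h\in L^\cF_{(3)}\qquad(h\ge0).
$$
Write $m=2h+e$ with $e\in\{0,1\}$. Then
$$
\zeta(3)^{[m]}=\frac{(3\zeta(3)^2)^h\,(3\zeta(3))^e}{3^{h+e}\,m!}.
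$$
Since $h+e\le(m+1)/2$ and $v_3(m!)\le(m-1)/2$, we conclude that
$3^{m+6}\zeta(3)^{[m]}\in L^\cF_{(3)}$.
\end{proof}

\subsection{A motivic variant of Theorem \ref{thm:main} and its converse}
Let $\cH=\bigoplus_k\cH_k$ be the $\Q$-algebra of motivic multiple zeta
values \cite{B}. From now on the symbols $\zeta$, $\zeta^\cF$, $Z$, $L$,
$L^\cF$, $C_k$, $\Phi$, $\Psi$ denote their motivic versions, and $\pi^2$
means $6\zeta(2)$. Motivic multiple zeta values satisfy the associator
relations, hence duality and the regularized double shuffle relations
\cite{F2}. So (R1)--(R5) and Example \ref{ex:low} remain valid. Therefore
Proposition \ref{prop:main}, Theorem \ref{thm:main} and Corollary
\ref{cor:den} hold in $\cH$, with the same proofs.

Let us call $\alpha\in L_k$ a \emph{universal denominator} if
$\alpha L\subset L^\cF$.

\begin{thm}\label{thm:mot}
The following hold for motivic multiple zeta values.
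\begin{enumerate}
\item For every $k\ge0$, the $\Q$-span of the universal denominators of
weight $k$ is $\zeta(2)\cH_{k-2}$. Here $\cH_{-2}=\cH_{-1}=0$.
\item The universal denominators of weight $2$ are the integer multiples of
$\pi^2/2$.
\item If $k=p^a$ with $p$ an odd prime and $a\ge1$, then $C_k$ has order
$p$. So the elements $\zeta(p)^{[p^i]}$, for odd primes $p$ and $i\ge0$,
form a minimal set of generators of the $L^\cF$-algebra $L$.
\end{enumerate}
\end{thm}

\subsection{Preliminaries for the proof of Theorem \ref{thm:mot}}
Let $\per_p:\cH\to\Q_p$ be the ring homomorphism which sends $\zeta(\bk)$ to
$p^{|\bk|}$ times Deligne's $p$-adic multiple zeta value, normalized as in
\cite{F1}. It kills $\zeta(2)$. For any index we write
$\zeta_p(\bk)=\per_p(Z(w(\bk)))$, and we put
$$
I_k=\sum_{j\ge k}\frac{p^j}{j!}\,\Z_p .
$$
Note that $I_sI_t\subset I_{s+t}$. We use two known results. The first is the
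integrality theorem of Chatzistamatiou \cite{C}, also obtained by Akagi,
Hirose and Yasuda:
\begin{equation}\label{eq:int}
\per_p(L_k)\subset I_k .
\end{equation}
The second is the formula conjectured by Akagi, Hirose and Yasuda and proved
by Jarossay \cite{J} (see also \cite{R}):
\begin{equation}\label{eq:Jar}
\begin{split}
\sum_{0<m_1<\cdots<m_n<p}\frac{p^{|\bk|}}{m_1^{k_1}\cdots m_n^{k_n}}
={}&\sum_{i=0}^n(-1)^{k_{i+1}+\cdots+k_n}\sum_{l_{i+1},\ldots,l_n\ge0}\
\prod_{j>i}\binom{k_j+l_j-1}{l_j}\\
&\times\zeta_p(k_1,\ldots,k_i)\,\zeta_p(k_n+l_n,\ldots,k_{i+1}+l_{i+1}).
\end{split}
\end{equation}

\begin{lem}\label{lem:lambda}
Let $k=p^a$ with $p$ an odd prime and $a\ge1$. There is a homomorphism
$\lambda_k:L_k\to\F_p$ which vanishes on $L_k^\cF+L_{k,+}$ and does not
vanish on $\zeta(p)^{[k/p]}$.
\end{lem}

\begin{proof}
For $j>k$, Legendre's formula gives
$v_p(j!)-v_p(k!)\le(j-k)/(p-1)<j-k$. Hence $I_k=\frac{p^k}{k!}\Z_p$ and
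$I_{k+1}\subset pI_k$. By \eqref{eq:int}, the map $\per_p$ induces a
homomorphism
$$
\lambda_k:L_k\to I_k/pI_k\cong\F_p .
$$
For $0<s<k$ we have $I_sI_{k-s}\subset\binom ksI_k+I_{k+1}\subset pI_k$, so
$\lambda_k$ vanishes on $L_{k,+}$.

Let $|\bk|=k$. Since $\per_p(\pi^2)=0$, Lemma \ref{lem:Psi} shows that the
terms of \eqref{eq:Jar} with all $l_j=0$ add up to $\per_p(\zeta^\cF(\bk))$.
The other terms lie in $I_{k+1}$, and the left side lies in
$p^k\Z_p\subset pI_k$. So $\lambda_k$ vanishes on $L_k^\cF$.

Finally we apply \eqref{eq:Jar} to $\bk=(p-1)$. The left side has valuation
$p-1$. We have $\zeta_p(p-1)=0$, so the right side is congruent to
$(p-1)\zeta_p(p)$ modulo $I_{p+1}\subset p^p\Z_p$. Thus
$v_p(\zeta_p(p))=p-1$. With $q=k/p$ it follows that
$$
v_p\bigl(\per_p(\zeta(p)^{[q]})\bigr)=q(p-1)-v_p(q!)=k-v_p(k!),
$$
which means that $\lambda_k(\zeta(p)^{[q]})\ne0$.
\end{proof}

Let $\alpha\mapsto\widetilde\alpha$ be the projection from $\cH$ to
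$\widetilde\cH=\cH/\zeta(2)\cH$. The image $\widetilde L_k$ of $L_k$ is a
free abelian group of finite rank. Let
$\Delta:\cH\to\widetilde\cH\otimes\cH$ be the motivic coaction. It is a
graded ring homomorphism, with $\Delta\zeta(2)=1\otimes\zeta(2)$ and
$\Delta\zeta(p)=\widetilde{\zeta(p)}\otimes1+1\otimes\zeta(p)$.

\begin{lem}\label{lem:coact}
We have
$\Delta(L^\cF_n)\subset\sum_{s+t=n}\widetilde L_s\otimes L^\cF_t$.
\end{lem}

\begin{proof}
We regard the coefficients of $\widetilde\Phi$ as elements of the first
tensor factor, and those of $\Phi$ and $\Psi$ as elements of the second. Put
$y'=\widetilde\Phi\,y\,\widetilde\Phi^{-1}$. In terms of generating series,
the formula of Goncharov and Brown for the coaction \cite[Theorem 2.4]{B}
reads
$$
\Delta\Phi=\Phi(x,y')\,\widetilde\Phi .
$$
Since $\Delta(\pi^2)=1\otimes\pi^2$, it follows that
$$
\Delta\Psi=\Phi(x,y')\,\frac{\sin\pi y'}{\pi}\,\Phi(x,y')^{-1}=\Psi(x,y').
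$$
If a word begins or ends with $x$, then so do all the words arising from it
by the substitution $y\mapsto y'$. Hence, when $v$ begins and ends with $y$,
the element $\Delta(\Psi(v))$ involves only those $\Psi(v')$ for which $v'$
begins and ends with $y$. The coefficients of $y'$ lie in
$\bigoplus_s\widetilde L_s$ by (R1) and \eqref{eq:inv}. The claim now
follows from Lemma \ref{lem:Psi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mot}}
Assertion (3) follows from Proposition \ref{prop:main} (2) and Lemma
\ref{lem:lambda}.

For (2), recall that $L_2=\Z\zeta(2)$ and that $\pi^2/2=3\zeta(2)$ is a
universal denominator by Theorem \ref{thm:main}. Conversely, if $c\,\zeta(2)$
is one, then $c\,\zeta(2)\zeta(3)\in L_5^\cF$. The motivic values $\zeta(5)$
and $\zeta(2)\zeta(3)$ are linearly independent \cite{B}, so \eqref{eq:wt5}
shows that $3$ divides $c$.

It remains to prove (1). By Theorem \ref{thm:main}, every element of
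$\frac{\pi^2}{2}L_{k-2}$ is a universal denominator, and these elements span
$\zeta(2)\cH_{k-2}$. Conversely, let $\alpha\in L_k$ be a universal
denominator and let $p>k$ be an odd prime. Then
$\alpha\,\zeta(p)\in L^\cF_{k+p}$. Because $p>k$, the component of
$\Delta(\alpha\,\zeta(p))$ in $\widetilde\cH_k\otimes\cH_p$ is
$\widetilde\alpha\otimes\zeta(p)$. By Lemma \ref{lem:coact},
$$
\widetilde\alpha\otimes\zeta(p)\in\widetilde L_k\otimes L_p^\cF
\subset\widetilde L_k\otimes L_p .
$$
We apply $\mathrm{id}\otimes\lambda_p$. By Lemma \ref{lem:lambda} we obtain
$\widetilde\alpha\in p\widetilde L_k$. This holds for infinitely many primes
$p$, and $\widetilde L_k$ is free, so $\widetilde\alpha=0$. Hence
$\alpha\in\zeta(2)\cH_{k-2}$. \qed

\end{document}
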